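\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sD}{\mathsf D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title[The NLS approximation on the optimal time scale]
{The bidirectional NLS approximation for the one-dimensional Euler--Poisson system on the optimal time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Lu and Pu approximated solutions of the ion Euler--Poisson system by two counter-propagating NLS wave packets of amplitude $\e$ for times of order $\e^{-2}$. We prove that, when the envelopes disperse, the approximation is valid for all $t=o(\e^{-3})$. The error in Sobolev spaces is $O(\e^{3/2}(1+\e^2t))$ up to any fixed multiple of $\e^{-3}$. A matching lower bound shows that the rate and the time scale are optimal for all but finitely many carrier wave numbers. No smallness is needed: in the defocusing case every Schwartz envelope is allowed. For general envelopes we lower the regularity required for the error $O(\e^{3/2})$ from $H^6$ to $H^3$, and we allow $H^1$ with a slower rate. Both results hold for all initial data sufficiently near the wave packets.
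\end{abstract}

\maketitle
\tableofcontents

\section{\textbf{Introduction}}

In a one-dimensional plasma with isothermal ions and Boltzmann electrons, the ion density $n$, the ion velocity $v$ and the electric potential $\phi$ satisfy
\begin{equation}\label{EP}
\partial_tn+\partial_x(nv)=0,\qquad
\partial_tv+v\partial_xv+\partial_x\log n+\partial_x\phi=0,\qquad
\partial_x^2\phi=e^\phi-n .
\end{equation}
We write $W=(n-1,v)^T$. Linear waves have the frequencies $\pm\omega(k)$, where
\begin{equation}\label{omega}
\omega(k)=kq(k),\quad q(k)=\sqrt{\frac{2+k^2}{1+k^2}},\quad
\omega''(k)=\frac{k(k^4-2k^2-6)}{(1+k^2)^{5/2}(2+k^2)^{3/2}} .
\end{equation}
One has $0<\omega'(k)<\sqrt2$ for $k\ne0$, and the only positive zero of $\omega''$ is $k_*=(1+\sqrt7)^{1/2}$; see \cite{GP}.

Fix $k_0>0$ and put $\omega_0=\omega(k_0)$, $c_g=\omega'(k_0)$. Two counter-propagating packets are described by
\begin{equation}\label{Psi}
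\Psi=\sum_{j=\pm1}\e A_j\big(\e^2t,\e(x+jc_gt)\big)e^{i(k_0x+j\omega_0t)}\binom{1}{-jq(k_0)}+c.c.
\end{equation}
The formal expansion in $\e$ gives the nonlinear Schr\"odinger (NLS) equations
\begin{equation}\label{NLS}
\partial_TA_j=ij\Big(-\tfrac12\omega''(k_0)\partial_X^2A_j+\nu|A_j|^2A_j\Big),
\end{equation}
with the real coefficient $\nu=\nu(k_0)$ computed in \eqref{nu}.

Error bounds for such approximations go back to \cite{Ka,KSM}. Quadratic terms are removed by normal forms \cite{Sh}, which in quasilinear problems are built into the energy \cite{HITW,Du}. For \eqref{EP}, a single packet was treated by Liu and Pu \cite{LP}. The result closest to ours is \cite[Theorem 1.1]{LLP}, by Liu, Lu and Pu. It states that if $A_{\pm1}$ are bounded in $H^\sigma$ on $[0,T_0]$, with $\sigma\ge6$, then some solution of \eqref{EP} satisfies $\|W-\Psi\|_{H^\sigma}\le C\e^{3/2}$ for $0\le t\le T_0\e^{-2}$.

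For other equations less regularity is known to suffice on that time scale. Ifrim and Tataru \cite{IT} use $H^3$ envelopes for deep water waves. Hong and Hong \cite{HH} treat rough envelopes for the cubic Klein--Gordon equation, and they ask whether the time interval can be extended. Longer times have been reached on large tori \cite{FG} and in the nonrelativistic limit of semilinear Klein--Gordon equations \cite{BLZ,LW}. The natural barrier is $t\sim\e^{-3}$, where the linear flows already separate, as noted in \cite{IT}. We reach this barrier. We know of no earlier result that does so for a quasilinear system on the line.

We call initial data $W_0\in H^s$ \emph{$K$-admissible} if
\begin{equation}\label{adm}
\|W_0-\Psi(0)\|_{L^2}+\|(\partial_x^2+k_0^2)W_0\|_{H^{s-2}}\le K\e^{3/2},\qquad
\sup_x\Big|\int_0^xW_0\Big|\le K\e .
\end{equation}
For Schwartz envelopes and large $K$ this includes $W_0=\Psi(0)$, together with its perturbations of size $O(\e^{3/2})$ in $H^s$ and $O(\e)$ in $L^1$. For $H^1$ envelopes it includes a smooth frequency localization of $\Psi(0)$ near $\pm k_0$.

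A solution of $\partial_TA=i\mu\partial_X^2A+i\nu|A|^2A$, $\mu\ne0$, will be called \emph{dispersive} if $A(0)$ is Schwartz and the function $\alpha$ defined by
\begin{equation}\label{profile}
A(T,X)=T^{-1/2}e^{iX^2/(4\mu T)}\alpha(T,X/T)
\end{equation}
satisfies
\begin{equation}\label{D}
\sup_{T\ge1}\|\alpha(T)\|_{L^\infty}<\infty,\qquad
\lim_{T\to\infty}\ \sup_{|y-y'|\le T^{-1/2}}|\alpha(T,y)-\alpha(T,y')|=0 .
\end{equation}
Let $\Psi^\e$ be given by \eqref{Psi} with $A_j$ replaced by
\[
A_j^\e(T)=\exp\big(\tfrac{ij}6\omega'''(k_0)\,\e T\,(-i\partial_X)^3\big)A_j(T).
\]
In both theorems below, $s\ge s_0$, where $s_0$ is an absolute constant.

\begin{theorem}\label{T1}
Let $k_0\ne k_*$, and let $A_{\pm1}$ be dispersive solutions of \eqref{NLS}. If $\nu\omega''(k_0)>0$, these may be any solutions with Schwartz data. For all $K,L>0$ there are $C,\e_0>0$ such that, for $0<\e<\e_0$ and all $K$-admissible data, the solution of \eqref{EP} exists in $C([0,L\e^{-3}];H^s)$ and satisfies
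\begin{align}
\|W(t)-\Psi(t)\|_{H^s}&\le C\e^{3/2}(1+\e^2t),\label{up}\\
\|W(t)-\Psi^\e(t)\|_{H^s}&\le C\e^{3/2}(1+\e^2t)^{3/5}.\label{up2}
\end{align}
If $\omega'''(k_0)\ne0$ and the envelopes are not both zero, then also
\begin{equation}\label{low}
\|W(t)-\Psi(t)\|_{L^2}\ge C^{-1}\e^{3/2}(1+\e^2t)\qquad\text{for }C\e^{-2}\le t\le L\e^{-3}.
\end{equation}
\end{theorem}

Since $\|\Psi\|_{L^2}\sim\e^{1/2}$, the relative error in the last case tends to zero, within the range $t\le L\e^{-3}$, if and only if $\e^3t\to0$. The second theorem needs no decay and contains the main theorem of \cite{LLP}.

\begin{theorem}\label{T2}
Let $k_0>0$, $1\le\sigma\le s$ and $K>0$. There are $C,\e_0>0$ with the following property. Let $A_{\pm1}\in C([0,T_0];H^\sigma)$ solve \eqref{NLS} with norms at most $K$, let $0<\e<\e_0$, and let $W_0$ be $K$-admissible. Then for $0\le\e^2t\le\min\{T_0,C^{-1}\log(1/\e)\}$ the solution exists and
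\[
\|W(t)-\Psi(t)\|_{H^\sigma}\le Ce^{C\e^2t}\,\e^{\frac12+\frac13\min\{\sigma,3\}} .
\]
\end{theorem}

The exponent $\frac12+\frac\sigma3$ is the one found in \cite{HH}, where it is observed to be optimal for the linear flow.

\begin{remark}\label{R1}
Condition \eqref{D} holds for all Schwartz data in the defocusing case $\nu\omega''(k_0)>0$. Indeed, after normalizing the equation, the theorem of Deift and Zhou \cite[Theorem 1.10]{DZ} gives
\[
\alpha(T,y)=\alpha_0(y)e^{-i\nu_0(y)\log2T}+o(1)\quad\text{uniformly in }y .
\]
Here $\nu_0=-\frac1{2\pi}\log(1-|r|^2)$ and $|\alpha_0|^2=\nu_0/2$, where the reflection coefficient $r$ is Schwartz and $\sup|r|<1$. The formula for $\arg\alpha_0$ in \cite{DZ} is continuous where $r\neq0$. Hence $\alpha_0$ is uniformly continuous and $\nu_0$ is Lipschitz, which gives \eqref{D}. By \eqref{nu}, all sufficiently small and all sufficiently large $k_0$ are defocusing.

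For either sign, \eqref{D} holds for Schwartz data that are small in $H^1\cap L^2(x^2dx)$. In this case Hayashi and Naumkin \cite{HN} proved that $\sup|\alpha|$ is small. Gronwall's inequality then gives $\|\partial_y\alpha\|_{L^2}\lesssim T^{1/8}$, which suffices.
\end{remark}

\begin{remark}
Envelopes containing solitons violate \eqref{D}. For them we prove only Theorem \ref{T2}. We also make no claim beyond fixed multiples of $\e^{-3}$.
\end{remark}

\textbf{Notations}. We write $T=\e^2t$, $D=-i\partial_x$ and $\jb k=(1+k^2)^{1/2}$. The norms $\|\cdot\|$ and $\|\cdot\|_\infty$ are those of $L^2$ and $L^\infty$. The spectrum of a function is the support of its Fourier transform. Implicit constants do not depend on $\e$ or $t$.

A multilinear operator with a smooth compactly supported symbol is an average of products of translates against a Schwartz kernel, so it obeys H\"older's inequality. If the symbol and its derivatives grow polynomially, the same holds with a loss of finitely many derivatives. We fix an even integer $M$ exceeding all the losses that occur below. These do not depend on $s$, and we take $s_0$ sufficiently larger than $M$.

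Section 2 outlines the proof. Section 3 diagonalizes the system and describes its resonances. Section 4 studies the envelopes, and Section 5 restates Theorem \ref{T1}. Sections 6 and 7 construct the normal form and the energy. Section 8 completes the proofs.

\section{\textbf{The basic ideas}}

\subsection{\textbf{Locating the solution in frequency}}
We do not construct a high-order approximation. Instead we estimate the solution itself, in an energy whose weight vanishes at $\pm k_0$. This energy controls the derivative of the envelopes and everything away from the carriers. Reversibility removes its cubic terms.

The quartic terms have relative size $1/t$, with a large coefficient, so Gronwall's inequality would lose a large power of $T$. We show that each of them either oscillates in time or involves a wave that crosses the packet. This is the dichotomy of the method of space-time resonances \cite{GMS}. The energy then stays bounded.

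\subsection{\textbf{Comparing the envelopes}}
Near the carriers a normal form reduces \eqref{EP} to two decoupled cubic equations. It is singular in the interactions with long waves and with the opposite packet. In both cases the singularity amounts to one integration in $x$, and the primitive is small in $L^\infty$.

It remains to control the NLS equation linearized about a large solution. We show that its flow grows more slowly than every power of $T$. The proof combines a modified energy with a ghost weight in the spirit of \cite{Al}. Related linearized estimates occur in \cite{BV} and in the construction of large modified wave operators \cite{KM,SW}.

\section{\textbf{Formal derivation of the NLS approximation}}

\subsection{\textbf{Reformulation}}
Put $\rho=n-1$, $\eta=\log n$ and $\mathcal K=(1-\partial_x^2)^{-1}$. We write $q$ also for $q(D)$, so that $q^2=1+\mathcal K$. The Poisson equation reads
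\begin{equation}\label{phi}
\phi=\mathcal K(e^\eta-1)-\mathcal K(e^\phi-1-\phi).
\end{equation}
For small $\eta$ it defines $\phi$ as a convergent power series in $\eta$. Set $U_j=\frac12(\eta-jq^{-1}v)$ and $(\Omega U)_j=ij\omega(D)U_j$ for $j=\pm1$. With $\mathsf p=(q^{-1}-1)\partial_x$, the system becomes
\begin{equation}\label{U}
\begin{gathered}
\partial_tU=\Omega U+N(U),\qquad N(U)=-v\partial_xU+N^0(U),\\
N^0_j=\tfrac j4\big(\mathsf p(v^2)-2v\,\mathsf pv\big)+\tfrac j2q^{-1}\partial_x(\phi-\mathcal K\eta).
\end{gathered}
\end{equation}
Thus the only quasilinear term is a scalar transport term.

Let $N_l$ be the symmetric $l$-linear part of $N$. The terms of $N^0$ are built from products and from the multipliers $q^{\pm1},\mathsf p,\mathcal K,\partial_x\mathcal K$. These have order at most zero and are convolutions with finite measures. Hence the part of $N^0$ of degree at least $l$ satisfies
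\begin{equation}\label{tame}
\|N^0_{\ge l}\|_{H^s}\lesssim\|U\|_\infty^{l-1}\|U\|_{H^s},\qquad
\|N^0_{\ge l}\|_{W^{M,\infty}}\lesssim\|U\|_{W^{M,\infty}}^l .
\end{equation}
The symbols of all the $N_l$ are imaginary and odd. This expresses the invariance of \eqref{EP} under $(t,x)\mapsto(-t,-x)$.

For long waves we use the conservative variables $U_j^\circ=\frac12(\rho-jq^{-1}v)$, which satisfy
\begin{equation}\label{Uc}
\partial_tU^\circ=\Omega U^\circ+\partial_xF,\qquad
F_j=-\tfrac12\rho v+\tfrac j2q^{-1}\big(\tfrac12v^2+\eta-\rho+\phi-\mathcal K\rho\big).
\end{equation}
Both $F$ and $U^\circ-U$ are at least quadratic. For small solutions, the conserved energy
\[
\int\Big(\tfrac12nv^2+n\log n-n+1+\tfrac12\phi_x^2+(\phi-1)e^\phi+1\Big)dx
\]
is comparable to $\|U\|^2$.

System \eqref{U} is symmetric hyperbolic up to terms of order zero. It is therefore locally well posed in $H^s$, and the solution continues while its norm is small. By mollifying the data we may assume that the solution is smooth when proving a priori estimates.

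\subsection{\textbf{Resonances}}
\begin{lemma}\label{L3w}
On $k_1+k_2+k_3=0$ we have
\[
\omega(k_1)+\omega(k_2)+\omega(k_3)=k_1k_2k_3\,G_1,\qquad
\omega(k_1)+\omega(k_2)-\omega(k_3)=-k_3\,G_2 .
\]
The functions $G_1,G_2$ are smooth with polynomially bounded derivatives. Moreover $G_2\ge1$ and $|G_1|\sim\max_i\jb{k_i}^{-2}\cdot\min_i\jb{k_i}^{-2}$.
\end{lemma}
\begin{proof}
The first sum vanishes on the three lines $k_i=0$, so Taylor's formula gives $G_1$. To find its size we may assume $k_1,k_2>0$. The sum then equals $\sum_{i=1,2}k_i(q(k_i)-q(k_3))$, and
\[
k_i\big(q(k_i)-q(k_3)\big)\sim\frac{k_i(k_3^2-k_i^2)}{\jb{k_i}^2\jb{k_3}^2}\sim\frac{|k_1k_2k_3|}{\jb{k_i}^2\jb{k_3}^2}.
\]
Finally, $G_2=q(k_3)+\int_0^1\omega'(k_1+\tau k_3)\,d\tau$.
\end{proof}

In particular $\omega(a+b)<\omega(a)+\omega(b)$ for $a,b>0$.

\begin{lemma}\label{L4w}
For $j,p,p'\in\{\pm1\}$ let $\Phi_2(k)=2j\omega_0+p\omega(k)-p'\omega(k+2k_0)$. This function has finitely many zeros, and $|\Phi_2|\gtrsim1$ for large $|k|$. Call the zero $k=-k_0$, $p=p'=j$, trivial. At every other zero, $k\notin k_0\mathbb Z$, and at least one of $p\omega'(k)$ and $p'\omega'(k+2k_0)$ differs from $jc_g$.
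\end{lemma}
\begin{proof}
The function is analytic. At infinity it is unbounded if $p\ne p'$, and it tends to $2j\omega_0-2pk_0\neq0$ if $p=p'$.

At $k=-k_0$ it equals $(2j-p-p')\omega_0$. A zero at another multiple of $k_0$ would give $\omega((l+2)k_0)\pm\omega(lk_0)=2\omega_0$ for some integer $l\ge0$. By subadditivity the left side is too small if $l=0$ or the sign is negative. By monotonicity it is too large otherwise.

Since $\omega'>0$, the last claim is clear unless $p=p'=j$. In that case $k_1=-k$ and $k_2=k+2k_0$ satisfy $\omega(k_1)+\omega(k_2)=2\omega_0$, so both are positive by subadditivity. As $\omega''$ has only one positive zero, $\omega'$ cannot take the same value at the three distinct points $k_1,k_0,k_2$.
\end{proof}

We fix $\kappa\ll k_0$ so that the nontrivial zeros lie at distance more than $20\kappa$ from $k_0\mathbb Z$. We also require that the finitely many nonvanishing conditions used below at multiples of $k_0$ persist in $20\kappa$-neighbourhoods.

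Let $P_0$ be a smooth even cut-off, equal to $1$ on $[-\kappa,\kappa]$ and supported in $[-2\kappa,2\kappa]$. Put $\chi^+(k)=P_0(k-k_0)$ and $\chi(k)=\chi^+(k)+\chi^+(-k)$. We use the same letters for the corresponding multipliers.

\subsection{\textbf{Formal expansion}}\label{Sformal}
As in \cite{LLP}, the coefficient $\nu$ is found by inserting the second harmonic and the mean field of one packet into the equation for its first harmonic. We record its value. In this subsection $\lambda=1+k_0^2$ and $q=q(k_0)$.

A periodic wave of speed $c$ satisfies $n(v-c)=-J$ and $J^2/(2n^2)+\log n+\phi=\mathrm{const}$. Write $\rho=aE+\rho_2a^2E^2+c.c.+\cdots$ with $E=e^{ik_0(x-ct)}$. The second and first harmonics of the Poisson equation give
\[
\rho_2=\frac{8\lambda^3+6\lambda^2-9\lambda-1}{6k_0^2\lambda},\qquad J^2=q^2+\gamma_0a^2,
\]
where
\[
\gamma_0=\frac{16\lambda^6+6\lambda^5-6\lambda^4+5\lambda^3-6\lambda^2+3\lambda-2}{6k_0^2\lambda^4}.
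\]
The two conservation laws show that a mean field moving with speed $c_g$ satisfies
\[
\bar v=c_g\bar\rho-2qa^2,\qquad(2-c_g^2)\bar\rho=-(2q^2-k_0^2\lambda^{-2})a^2 .
\]
To this order $c=\bar v+J(1+2a^2)+k_0^2\bar\rho/(2q\lambda^2)$, and $\nu a^2=k_0(c-q)$. Therefore
\begin{equation}\label{nu}
\nu=\frac{k_0}{2q}\Big(\gamma_0-\frac{(2q^2-k_0^2\lambda^{-2})^2}{2-c_g^2}\Big).
\end{equation}
Asymptotically, $\nu$ equals $-2\sqrt2/(3k_0)$ as $k_0\to0$ and $4k_0^3/3$ as $k_0\to\infty$.

\section{\textbf{The modified approximation}}

In this section $A$ is a dispersive solution of $\partial_TA=i\mu\partial_X^2A+i\nu|A|^2A$, and $\delta>0$ is arbitrary. We put $\cV w=i\nu(2|A|^2w+A^2\bar w)$.

\subsection{\textbf{The linearized equation}}
\begin{lemma}\label{Llin}
Solutions of $\partial_Tw=i\mu\partial_X^2w+\cV w$ satisfy
\[
\|w(T)\|\le C_\delta(\jb T/\jb S)^\delta\|w(S)\|,\qquad0\le S\le T.
\]
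\end{lemma}
\begin{proof}
It suffices to consider large times. After rescaling $A$ and $\nu$ we may assume $|\alpha|\le1$. Let $\zeta(T,y)$ correspond to $w$ under the $L^2$ isometry \eqref{profile}. With $\sD=T^{-1/2}D_y$ we have
\begin{equation}\label{pc}
T\partial_T\alpha=-i\mu\sD^2\alpha+i\nu|\alpha|^2\alpha,\qquad
T\partial_T\zeta=-i\mu\sD^2\zeta+i\nu(2|\alpha|^2\zeta+\alpha^2\bar\zeta).
\end{equation}
Let $\tilde\alpha$ be a mollification of $\alpha$ at scale $T^{-1/2}$. By \eqref{D} and \eqref{pc}, the functions
\[
\alpha-\tilde\alpha,\qquad\sD\tilde\alpha,\qquad\sD^2\tilde\alpha,\qquad T\partial_T\tilde\alpha-i\nu|\tilde\alpha|^2\tilde\alpha
\]
are $o(1)$ in $L^\infty$ as $T\to\infty$. Hence $[g(\sD),\tilde\alpha]=o(1)$ on $L^2$ for each symbol $g$ of order zero.

Write $\overline{\tilde\alpha}\,\zeta=\zeta_1+i\zeta_2$ with $\zeta_1,\zeta_2$ real. In the equation for this product, the potential terms add up to the imaginary quantity $2i\nu|\tilde\alpha|^2\zeta_1$. Thus
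\[
T\partial_T\zeta_1=\mu\sD^2\zeta_2+\jb\sD\,o_{L^2}(\|\zeta\|).
\]

Let $G$ and $h$ be smooth real functions of $\varsigma=\sD^2$. We take $G$ positive and constant near $0$ and near $\infty$, and $h$ of order $-1$ in $\varsigma$. Put $\gamma=\varsigma G'/G$ and
\[
E=(G\zeta,\zeta)+2(Gh\zeta_1,\zeta_1).
\]
Using $T\partial_T\varsigma=-\varsigma$ and commuting $\tilde\alpha$ with $G$, we find
\begin{align*}
T\partial_TE-\delta E={}&-\big((\delta+\gamma)G\zeta,\zeta\big)-2\big(((\delta+\gamma)h+\varsigma h')G\zeta_1,\zeta_1\big)\\
&+4\big((\nu+\mu\varsigma h)G\zeta_1,\zeta_2\big)+o(\|\zeta\|^2).
\end{align*}
For an even symbol $g\gtrsim1$ of order zero, commuting $\tilde\alpha$ with $g^{1/2}$ gives
\begin{equation}\label{gz}
(g\zeta,\zeta)\ge(g\zeta_1,\zeta_1)+(g\zeta_2,\zeta_2)-o(\|\zeta\|^2).
\end{equation}
Consequently $T\partial_TE-\delta E\le o(\|\zeta\|^2)$, provided $\gamma\ge0$ and the quadratic form
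\[
\big[(\delta+\gamma)(1+2h)+2\varsigma h'\big]x_1^2+(\delta+\gamma)x_2^2-4(\nu+\mu\varsigma h)x_1x_2
\]
is nonnegative for every $\varsigma\ge0$.

Choose $h\ge-1/8$ with $h=H$ on $[0,1/H]$ and $h=-\nu/(\mu\varsigma)$ on $[\varsigma_1,\infty)$. On the first interval the form is nonnegative if $\delta\sqrt{2H}\ge2(|\nu|+|\mu|)$. On the second the cross term vanishes, and the form is nonnegative once $\varsigma_1$ is so large that $|h|\le\delta/4$ there. On $[1/H,\varsigma_1]$ it is nonnegative if $\gamma$ is large enough. We take such a $\gamma\ge0$ in $C_c^\infty(0,\infty)$, which determines $G$.

By \eqref{gz} and $h\ge-1/8$, we have $E\sim\|\zeta\|^2$ for large $T$. Hence $T\partial_TE\le2\delta E$ for large $T$, which proves the lemma.
\end{proof}

\begin{lemma}\label{Ldecay}
Let $A^\tau=e^{i\tau D^3}A$ and $\mathcal J=X+2i\mu T\partial_X$. For all $l,p\in\mathbb N$, uniformly for bounded $\tau$ and $T\ge0$,
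\[
|\partial_X^lA^\tau|\lesssim\jb T^{-1/2}\jb{X/\jb T}^{-p},\qquad
\|\mathcal J\partial_X^lA^\tau\|\lesssim\jb T^\delta,\qquad\|\widehat A\|_\infty\lesssim1 .
\]
\end{lemma}
\begin{proof}
The solution stays Schwartz, so we may take $T\ge1$. The function $\partial_y\alpha$ solves the second equation in \eqref{pc}. For $l\ge2$, $\partial_y^l\alpha$ solves it with a cubic source containing derivatives of order less than $l$. For $l\ge3$ this source is bounded in $L^2$ by $C\|\alpha\|_{H^{l-1}}^3$. For $l=2$ it is bounded by $C\|\alpha_y\|^{3/2}\|\alpha_{yy}\|^{1/2}$. Lemma \ref{Llin} and induction give $\|\alpha\|_{H^l}\lesssim T^\delta$ for all $l$ and $\delta$.

Next, by \eqref{pc} and interpolation,
\[
\partial_T\|\jb y^p\alpha\|\lesssim T^{-2}\|\jb y^{p-1}\alpha_y\|\lesssim T^{-2}\big(\|\jb y^p\alpha\|+\|\alpha\|_{H^p}\big).
\]
So the weighted norms are bounded, and every Schwartz seminorm of $\alpha$ is $O(T^\delta)$. Since $\partial_T|\alpha|\lesssim T^{-2}|\alpha_{yy}|$, we obtain $|\alpha|\lesssim\jb y^{-p}$.

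Under \eqref{profile}, $\partial_X$ and $\mathcal J$ become $iy/(2\mu)+T^{-1}\partial_y$ and $2i\mu\partial_y$. Also $|\widehat A(\xi)|$ is a constant multiple of $|e^{i\mu T^{-1}\partial_y^2}\alpha|(2\mu\xi)$. This proves the claims for $\tau=0$. For other $\tau$, the kernel of $e^{i\tau D^3}\jb D^{-2l'}$ is $O(\jb X^{-p-2})$ when $l'$ is large, and $[\mathcal J,e^{i\tau D^3}]=-3\tau D^2e^{i\tau D^3}$.
\end{proof}

\begin{lemma}\label{Llin2}
Let $\omega_\e$ be a smooth real symbol with $|\omega_\e(\xi)+\mu\xi^2|\lesssim\e|\xi|^3$ and $|\omega_\e'(\xi)|\gtrsim|\xi|$. Then the bound of Lemma \ref{Llin} holds for $\partial_Tw=i\omega_\e(D)w+\cV w$ in the range $0\le S\le T\le L/\e$, uniformly in $\e$.
\end{lemma}
\begin{proof}
By Lemma \ref{Llin}, fix $R$ so large that the propagator with dispersion $-\mu\xi^2$ has norm at most $R^\delta-3$ from $S$ to $RS$, for every $S\ge1$. Let $I=[S,RS]$ and $\Pi=1_{|D|\le N}$.

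For either dispersion, a solution with $\|w(S)\|=1$ has $\|w\|_{L^\infty(I)L^2}+\|\cV w\|_{L^1(I)L^2}\le C_R$. Plancherel's theorem in $T$ and Duhamel's formula show that any part of $w$ with frequencies $|\xi|\ge N/2$ is at most $C_RN^{-1/2}$ in $L^\infty_XL^2_T$. By Lemma \ref{Ldecay}, $A$ is at most $C_R$ in both $L^2_TL^\infty_X$ and $L^2_XL^\infty_T$ on $I$. The same lemma shows that the parts of $A^2$ and $|A|^2$ with frequencies $\gtrsim N$ are $O((NT)^{-1})$ in $L^\infty$. Splitting $w$ at frequency $N/2$, we obtain
\[
\|(\cV-\Pi\cV\Pi)w\|_{L^1(I)L^2}\le C_RN^{-1/2}.
\]
We can therefore fix $N$ so that replacing $\cV$ by $\Pi\cV\Pi$ changes each of the two propagators by at most $1$.

The truncated propagators preserve the ranges of $\Pi$ and $1-\Pi$, and they are isometric on the latter. On the range of $\Pi$ they differ by at most $C_R\e N^3S$. This is at most $1$ if $S\le c/\e$ with $c$ small. For such $S$, the propagator for $\omega_\e$ from $S$ to $RS$ has norm at most $R^\delta$, and we iterate this bound. The intervals $[0,1]$ and $[c/\e,L/\e]$, and one incomplete step, cost only a constant by Gronwall's inequality.
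\end{proof}

\subsection{\textbf{From $\Psi$ to $\Psi^\e$}}
For dispersive $A_{\pm1}$ define $a_j$ and $g_j$ by
\[
a_j=\chi^+\big[\e A_j^\e\big(T,\e(x+jc_gt)\big)e^{i(k_0x+j\omega_0t)}\big]=g_j\,e^{i(k_0x+j\omega_0t)}.
\]
Put $d(t)=\e\jb T^{-1/2}$ and
\[
\mathrm{Res}_j=\partial_ta_j-ij\omega(D)a_j-ij\nu|a_j|^2a_j .
\]

\begin{proposition}\label{Pres}
For $t\le L\e^{-3}$,
\begin{gather}
|g_j|+\e^{-1}|\partial_xg_j|+\e^{-1}|\partial_tg_j|\lesssim d(t)\,\big\langle\e(x+jc_gt)/\jb T\big\rangle^{-2},\label{g}\\
\|\mathrm{Res}_j\|\lesssim\e^{7/2}\jb T^{-1+\delta}.\label{res}
\end{gather}
\end{proposition}
\begin{proof}
The first bound follows from Lemma \ref{Ldecay}. The same lemma shows that the cut-off $\chi^+$ changes the packet by $O(\e^{10})$ in every Sobolev norm. The Taylor remainder of $\omega$ beyond third order contributes $O(\e^{9/2})$ to the residual, which is acceptable.

It remains to show that
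\[
\|e^{i\tau D^3}(|A|^2A)-|A^\tau|^2A^\tau\|\lesssim|\tau|\jb T^{-2+\delta},
\]
since we apply this with $|\tau|\lesssim\e T$. Differentiating $e^{-i\tau D^3}(|A^\tau|^2A^\tau)$ in $\tau$ produces a trilinear expression in $(A^\tau,\overline{A^\tau},A^\tau)$ with symbol
\[
-3i(\xi_1+\xi_2)(\xi_2+\xi_3)(\xi_1+\xi_3).
\]
This is a sum of terms $\partial_X(f_1\bar f_2)f_3$, where the $f_i$ are derivatives of $A^\tau$. Now use Lemma \ref{Ldecay} and the identity $2i\mu T\partial_X(f_1\bar f_2)=(\mathcal Jf_1)\bar f_2-f_1\overline{\mathcal Jf_2}$.
\end{proof}

\section{\textbf{The control quantities and restatement of Theorem \ref{T1}}}

\subsection{\textbf{The control quantities}}
Split $U=u+r$ with $u=\chi U$, and write $u_j^+=\chi^+U_j$. Let $\theta$ solve
\[
\partial_t\theta=\Omega\theta+P_0F,\qquad\theta(0)=P_0\int_0^xU^\circ(0).
\]
Then $\partial_x\theta=P_0U^\circ$ by \eqref{Uc}. With $\varpi(k)=(k^2-k_0^2)\jb k^{s-2}$, put
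\[
Y=\|\varpi(D)U\|,\qquad Z=Y+\e^{3/2},\qquad B=\|U\|_{W^{M,\infty}},\qquad\Theta=\|\theta\|_\infty .
\]
Until the end of Section 7 we work on a time interval $[0,t_*]$, $t_*\le L\e^{-3}$, on which
\begin{equation}\label{stand}
Z\le\e^{5/4},\qquad\Theta\le\e^{1/2}.
\end{equation}
Conservation of energy gives $\|U\|\lesssim\e^{1/2}$. The definition of $Y$ and interpolation then give
\begin{equation}\label{basic}
\begin{gathered}
\|U\|_{H^s}\lesssim\e^{1/2},\qquad\|r\|_{H^s}+\|(D-k_0)u_j^+\|\lesssim Y,\\
B+\|\widehat u\|_{L^1}\lesssim\e^{1/4}Y^{1/2}+Y,\qquad\e^{1/2}B\lesssim Z .
\end{gathered}
\end{equation}
Together with \eqref{tame}, these imply
\begin{gather}
\|N(U)-N_2(u,u)\|_{H^{s-1}}\lesssim BZ,\label{Nuu}\\
W=\sum_j(u_j^++c.c.)\binom1{-jq(k_0)}+O_{H^s}(Z).\label{WU}
\end{gather}
The spectrum of $N_2(u,u)$ lies within $4\kappa$ of $\{0,\pm2k_0\}$. In particular $\|\chi N(U)\|\lesssim BZ$.

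For admissible data, interpolation gives $\|W_0\|_\infty\lesssim\e$, so $\eta-\rho=O_{H^s}(\e^{3/2})$ initially. Therefore
\begin{equation}\label{init}
Z(0)+\|u_j^+(0)-\e A_j(0,\e x)e^{ik_0x}\|\lesssim\e^{3/2},\qquad B(0)+\Theta(0)\lesssim\e .
\end{equation}

For $p=\pm1$ and a time interval $I$, let
\[
\|f\|_{\cX_p(I)}=\|f\|_{L^\infty(I)L^2}+\|(\partial_t-ip\omega(D))f\|_{L^1(I)L^2}.
\]
The following Strichartz and local smoothing estimates are standard; compare \cite{KPV}.

\begin{lemma}\label{Lstr}
\emph{(a)} $\|e^{t\Omega}f\|_{L^6_tW^{M,\infty}}\lesssim\|f\|_{H^s}$.

\emph{(b)} If the spectrum of $f$ lies in a compact interval on which $\omega''\ne0$, then $\|f\|_{L^4(I)L^\infty}\lesssim\|f\|_{\cX_p(I)}$.

\emph{(c)} If it lies in a compact interval on which $p\omega'\ne c$, then
\[
\sup_x\int_I|f(t,x-ct)|^2dt\lesssim\|f\|_{\cX_p(I)}^2.
\]
\end{lemma}
\begin{proof}
By Duhamel's formula it suffices to treat free waves. Since $|\omega''|+|\omega'''|\gtrsim\jb k^{-3}$, van der Corput's lemma gives the decay $|t|^{-1/3}$ with a fixed loss of derivatives. In case (b) it gives $|t|^{-1/2}$. The $TT^*$ argument proves (a) and (b). Part (c) is Plancherel's theorem in $t$ after the substitution $k\mapsto p\omega(k)-ck$.
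\end{proof}

\subsection{\textbf{Restatement of Theorem \ref{T1}}}
\begin{theorem}\label{T3}
Under the hypotheses of Theorem \ref{T1}, the solution exists on $[0,L\e^{-3}]$, and there
\[
Z\lesssim\e^{3/2},\qquad\|u_j^+-a_j\|\lesssim\e^{3/2}\jb T^{3/5}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T1}]
The statement about the defocusing case is Remark \ref{R1}. Theorem \ref{T3} and \eqref{WU} give \eqref{up2}. Lemma \ref{Ldecay} gives $\|\Psi^\e-\Psi\|_{H^s}\lesssim\e^{3/2}T$, and hence \eqref{up}.

For the lower bound put $\tau=\omega'''(k_0)\e T/6$. The two polarization vectors are independent, and the two carriers $\pm k_0$ are separated in frequency. Thus
\[
\|\Psi^\e-\Psi\|^2\ge c\,\e\sum_j\int\sin^2(\tau\xi^3/2)\,|\widehat A_j(T,\xi)|^2d\xi-C\e^{10}.
\]
The total mass of the measures $|\widehat A_j|^2d\xi$ is a positive constant. By Lemma \ref{Ldecay} they have bounded densities and bounded second moments. On any bounded $\xi$-interval, the measure of the set $\{|\tau^{-1}\sin(\tau\xi^3/2)|\le c'\}$ tends to zero with $c'$, uniformly for bounded $\tau$. Hence the sum is $\gtrsim\tau^2$. It follows that $\|\Psi^\e-\Psi\|\gtrsim\e^{3/2}T$ for $T\ge1$, and \eqref{up2} now gives \eqref{low}.
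\end{proof}

\section{\textbf{The normal-form transformation for bounded frequencies}}

\begin{proposition}\label{Pnf}
\emph{(a)} Let $\psi\in C_c^\infty$ be supported at distance at least $10\kappa$ from $k_0\mathbb Z$. There is a function $y=(y_1,y_{-1})$, with spectrum in $\operatorname{supp}\psi$, such that
\[
\|y-\psi(D)U\|\lesssim(B+\Theta)Z,\qquad\|(\partial_t-\Omega)y\|\lesssim(B+\Theta)BZ .
\]
\emph{(b)} There are functions $z_{\pm1}$, with spectrum in $\operatorname{supp}\chi^+$, such that
\begin{equation}\label{z}
\partial_tz_j=ij\omega(D)z_j+ij\nu|z_j|^2z_j+f_j,\qquad\|f_j\|\lesssim(\e+B+\Theta)BZ .
\end{equation}
Moreover $\|z_j-u_j^+\|_\infty\lesssim(\e+B+\Theta)B$, and
\begin{equation}\label{zu}
z_j-u_j^+=\ell_j+O_{L^2}(Z),\qquad|\ell_j|\le\Theta\,\mathfrak m*|U|,
\end{equation}
for a fixed $\mathfrak m\in L^1$. In particular $\|z_j-u_j^+\|\lesssim\e^{1/2}\Theta+Z$.
\end{proposition}

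\begin{proof}
\emph{The first transformation.} Let $\psi$ be as in (a), or $\psi=\chi^+$. With $U^h=(1-P_0)U$,
\[
\psi N_2(U,U)=\psi N_2(U^h,U^h)+2\psi N_2(\partial_x\theta,U)+2\psi N_2(P_0(U-U^\circ),U).
\]
The phase of a quadratic interaction is $\Phi=j\omega(k)-j_1\omega(k_1)-j_2\omega(k_2)$, where $k=k_1+k_2$.

In the first term $|k|,|k_1|,|k_2|\ge\kappa$ and $k$ is bounded, so $|\Phi|\gtrsim1$ by Lemma \ref{L3w}. Let $\cQ_h(U,U)$ be obtained by dividing its symbol by $i\Phi$. In the second term $k$ and $k_2$ stay away from zero, so $k_1/\Phi$ is smooth by the same lemma. Dividing by $i\Phi$ gives an operator $\cQ_l(\theta,U)$, whose symbol may be taken smooth and compactly supported.

The function $y=\psi U+\cQ_h(U,U)+\cQ_l(\theta,U)$ satisfies
\begin{equation}\label{yeq}
\begin{split}
(\partial_t-\Omega)y={}&\psi N_{\ge3}(U)+2\cQ_h(N(U),U)+2\psi N_2(P_0(U-U^\circ),U)\\
&+\cQ_l(P_0F,U)+\cQ_l(\theta,N(U)).
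\end{split}
\end{equation}
By its spectrum, $N_2(u,u)$ does not contribute to the last term. That term is therefore $O(\Theta BZ)$ in $L^2$, by \eqref{Nuu}. In the other four terms, the parts of degree at least four are $O(\e^{1/2}B^3)$, and the cubic parts containing a factor $r$ are $O(B^2Y)$. Hence
\[
(\partial_t-\Omega)y=\mathcal C(u,u,u)+O_{L^2}\big((B+\Theta)BZ\big),
\]
where the symbol of $\mathcal C$ is smooth and contains the factor $\psi(k)$. In case (a), the terms $\mathcal C(u,u,u)$, $\cQ_h(u,u)$ and $\cQ_l(\theta,u)$ vanish for reasons of support. This proves (a).

\emph{The second transformation.} Now let $\psi=\chi^+$ and $\ell=\cQ_l(\theta,U)$. The $j$-th component of $\mathcal C(u,u,u)$ is a sum of trilinear terms in $u_{j_1}^+,u_{j_2}^+,\overline{u_{j_3}^+}$. At the carriers their phase is $(j-j_1-j_2+j_3)\omega_0$.

If this number is not zero, we divide by the phase. The resulting correction is $O(\e^{1/2}B^2)$ in $L^2$ and $O(B^3)$ in $L^\infty$. Since $\|\chi N(U)\|\lesssim BZ$, it creates an error $O(B^3Z)$. Otherwise we may label the factors so that $j_1=j$ and $j_2=j_3$.

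If $j_2=j_3=-j$, the phase is $k_2+k_3$ times a smooth function close to $2jc_g$. Division by the phase is then one integration, and the correction has the form
\[
\int_{\R^3}\mathcal G(y)\,u_j^+(x-y_1)\int_{-\infty}^xu_{-j}^+(x'-y_2)\,\overline{u_{-j}^+}(x'-y_3)\,dx'\,dy
\]
with $\mathcal G$ Schwartz. The inner integral is bounded by the product of the two $L^2$ norms. So the correction is $O(\e^{3/2})$ in $L^2$ and $O(\e B)$ in $L^\infty$, and it creates an error $O(\e BZ)$.

In the remaining term all indices equal $j$. By \eqref{basic}, freezing its symbol at $(k_0,k_0,-k_0)$ costs $O(B^2Y)$. The frozen value can be read from \eqref{yeq}. The first term there contributes $N_3$. The second amounts to inserting into $N_2$ the second harmonic, whose $p$-th component is
\[
\frac{N_{2,p}(u_j^+,u_j^+)}{i(2j\omega_0-p\omega(2k_0))}.
\]
The third and fourth amount to inserting the mean field, whose $p$-th component is the nonoscillating quadratic part of $U_p-U_p^\circ+F_p/(jc_g-p\sqrt2)$. These are the rules of the formal expansion in Section \ref{Sformal}, so the term equals $ij\nu|u_j^+|^2u_j^+$.

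Let $z_j$ be $y_j$ plus the cubic corrections. The bounds on $z_j-u_j^+$ follow from those above. Replacing $u_j^+$ by $z_j$ in the cubic term costs $B^2(\e^{1/2}\Theta+Z)\lesssim(\Theta+B)BZ$. This proves (b).
\end{proof}

\begin{lemma}\label{Ltheta}
With $Z_t=\sup_{[0,t]}Z$, we have
\[
\Theta(t)\lesssim\e+\e^{-1/2}Z_t+\e tZ_t^2+\e\Big(1+\int_0^tB^2\Big)^2+\Big(\int_0^t(\e+B+\Theta)BZ\Big)^2 .
\]
\end{lemma}
\begin{proof}
Let $P_\e$ be a smooth cut-off to frequencies $|k|\lesssim\e$. Then
\[
\|(1-P_\e)\theta\|_\infty\lesssim\e^{-1/2}\|P_0U^\circ\|\lesssim\e^{-1/2}Z .
\]
Since $\omega(k)=\sqrt2k+O(k^3)$, the kernel of $P_\e e^{\pm i\tau\omega(D)}$ is $O(\e\jb{\e(x\pm\sqrt2\tau)}^{-2})$ for $|\tau|\le L\e^{-3}$. Introduce the translation invariant norm
\[
\tn f^2=\sup_{x,\pm}\int_0^t\!\!\int\e\jb{\e(x'-x\pm\sqrt2t')}^{-2}|f(t',x')|^2dx'dt' .
\]
Convolution with a finite measure is bounded in this norm. Hence $\tn v+\tn\phi\lesssim\tn U$, by \eqref{phi}. The flux $F$ is a sum of such convolutions of functions that are $O(\eta^2+v^2+\phi^2)$. Duhamel's formula therefore gives $\|P_\e\theta(t)\|_\infty\lesssim\e+\tn U^2$.

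We have $\tn f^2\le\e t\sup\|f\|^2$. Lemma \ref{Lstr}(c) with $c=\pm\sqrt2$ gives $\tn{z_j}\lesssim\|z_j\|_{\cX_j([0,t])}$. By \eqref{zu} and \eqref{stand},
\[
\tn U\lesssim\sum_j\|z_j\|_{\cX_j([0,t])}+(\e t)^{1/2}Z_t+\e^{1/2}\tn U .
\]
Absorb the last term, and bound the $\cX_j$ norm by \eqref{z}.
\end{proof}

\section{\textbf{The modified energy}}

\subsection{\textbf{Multilinear forms}}
For symbols $m_{\mathbf j}(\mathbf k)$ with $\mathbf j\in\{\pm1\}^p$ and $k_1+\dots+k_p=0$, let
\[
\Lambda[m](f^1,\dots,f^p)=\sum_{\mathbf j}\int m_{\mathbf j}(\mathbf k)\prod_i\widehat{f^i_{j_i}}(k_i),\qquad\Lambda[m]=\Lambda[m](U,\dots,U).
\]
We take $m$ symmetric under permutations of the pairs $(j_i,k_i)$, and put $\Phi=\sum j_i\omega(k_i)$. Write $k'=(k_3,\dots,k_p)$. We say that $m\in\cS_p$ if $m$ is smooth and, in the coordinates $(k_1,k')$,
\begin{equation}\label{class}
|\partial_{k_1}^\beta\partial_{k'}^\gamma m|\lesssim\jb{k_1}^{2s-\beta}\jb{k'}^{M_{\beta\gamma}}\qquad\text{where }\jb{k'}\lesssim\min\{\jb{k_1},\jb{k_2}\}.
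\end{equation}
The exponents $M_{\beta\gamma}$ must not depend on $s$. Where three frequencies are comparable to the largest, \eqref{class} asks only for polynomial bounds relative to $\jb{\mathbf k}^{2s}$.

Let $I$ be a set of at least two indices, and suppose that the $f^i$ with $i\notin I$ have spectrum in a fixed compact set. Then, for $m\in\cS_p$ and $p\le5$,
\begin{equation}\label{holder}
|\Lambda[m](f^1,\dots,f^p)|\lesssim\sum_{a\ne b\in I}\|f^a\|_{H^s}\|f^b\|_{H^s}\prod_{i\ne a,b}\|f^i\|_{W^{M,\infty}} .
\end{equation}
To see this, use a partition of unity to reduce to the region in \eqref{class}, with $1,2\in I$. Divide the symbol by $\jb{k_1}^s\jb{k_2}^s\prod_{i\ge3}\jb{k_i}^M$. The Fourier transform of the quotient in $k'$ has an integrable majorant independent of $k_1$. The form is thus an average of $L^2$ bounded multipliers, multiplied by translates of the other factors.

For odd $p$ the frequencies of $p$ copies of $u$ cannot add up to zero. At least one factor is then $r$, and \eqref{holder} gives
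\begin{equation}\label{odd}
|\Lambda[m]|\lesssim\e^{1/2}B^{p-2}Y\qquad(p=3,5).
\end{equation}

\begin{lemma}\label{Lflow}
If $m\in\cS_p$ and $2\le p\le4$, then
\[
\frac d{dt}\Lambda[m]=\Lambda[i\Phi m]+\sum_{l=p+1}^5\Lambda[m^{(l)}]+O(\e B^4),\qquad m^{(l)}\in\cS_l .
\]
If $m$ is even in $\mathbf k$, then each $m^{(l)}$ is odd.
\end{lemma}
\begin{proof}
The terms of total degree at least six are bounded by \eqref{tame} and \eqref{holder}. The claim about parity follows from the oddness of the symbols of $N$.

A Taylor term of $N^0$ replaces one argument of $m$ by a sum of frequencies, and multiplies $m$ by symbols of order zero evaluated at partial sums. We check \eqref{class} where two frequencies are much larger than the others. If they enter different arguments of $m$, we use \eqref{class} for $m$. If they enter the same argument, then $m$ depends only on $k'$ and is $O(\jb{k'}^{2s+C})$. In both cases a derivative in the large frequency gains one power of it.

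The transport term has the symbol
\[
c\,q(k_{p+1})\sum_{i\le p}k_i\,m(\dots,k_i+k_{p+1},\dots).
\]
Suppose that the two large frequencies are $k_1$ and $k_2$. The terms with $i\ge3$ are harmless, and the first two add up to
\[
k_1\big[m(k_1+k_{p+1},k_2,\dots)-m(k_1,k_2+k_{p+1},\dots)\big]+(k_1+k_2)\,m(k_1,k_2+k_{p+1},\dots).
\]
The bracket gains one power of $k_1$ by \eqref{class}, and $k_1+k_2$ is minus the sum of the small frequencies. Suppose next that the large frequencies are $k_1$ and $k_{p+1}$. Then the term $i=1$ is $O(\jb{k_1}\jb{k'}^{2s+C})$, which is $O(\jb{k_1}^{2s}\jb{k'}^{C+1})$, and the other terms are harmless. Derivatives are estimated in the same way.
\end{proof}

\subsection{\textbf{Cubic and quartic corrections}}
\begin{proposition}\label{Pen}
There is an energy $\cE$ with
\[
|\cE-Y^2|\le\tfrac12Y^2+C\e^3,\qquad|\partial_t\cE|\lesssim B^2Z^2.
\]
If $k_0\ne k_*$, there is an odd symbol $m_4\in\cS_4$ such that
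\begin{equation}\label{Eref}
\partial_t\cE=6\Lambda[m_4](u,u,r,r)+O\big(B\|r\|_{W^{M,\infty}}Y^2+\e^{1/2}B^3Z\big).
\end{equation}
\end{proposition}
\begin{proof}
We have $Y^2=\Lambda[m_2]$, where $m_2\in\cS_2$ is even and $\Phi m_2=0$. Let $m_3$ be the cubic symbol given by Lemma \ref{Lflow}.

\emph{The cubic terms.} If $j_1=j_2$, symmetry and oddness give
\[
m_3(k,-k,0)=m_3(-k,k,0)=-m_3(k,-k,0)=0 .
\]
So $m_3$ is divisible by $k_3$ when $j_1=j_2$, and by $k_1k_2k_3$ when all the $j_i$ agree. By Lemma \ref{L3w}, $e_3=im_3/\Phi$ is smooth and even, with polynomial bounds relative to $\jb{\mathbf k}^{2s}$.

Now let $\jb{k_3}\ll|k_1|$. If $j_1\ne j_2$, then $|\Phi|\sim|k_1|$. If $j_1=j_2$, then $m_3/k_3$ satisfies \eqref{class}, while
\[
\Phi/k_3=j_3q(k_3)-j_1\int_0^1\omega'(k_1+\tau k_3)\,d\tau
\]
is a symbol of order zero in $k_1$ with modulus $\gtrsim\jb{k_3}^{-2}$. Hence $e_3\in\cS_3$. By Lemma \ref{Lflow} and \eqref{odd},
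\[
\partial_t(Y^2+\Lambda[e_3])=\Lambda[m_4]+O(\e^{1/2}B^3Z)
\]
with $m_4\in\cS_4$ odd.

\emph{The quartic terms.} Insert $U=u+r$ into $\Lambda[m_4]$. By \eqref{holder}, the terms with at least three factors $r$ are $O(B\|r\|_{W^{M,\infty}}Y^2)$. Those with two factors $r$ give the first term in \eqref{Eref}, which is $O(B^2Y^2)$. The others add up to $\Lambda[\Xi m_4]$, where
\[
\Xi=\prod_i\chi(k_i)+\sum_i(1-\chi(k_i))\prod_{l\ne i}\chi(k_l).
\]
We claim that $e_4=i\Xi m_4/\Phi$ is smooth if $k_0\neq k_*$.

If three frequencies lie near the same carrier, then $\Phi\neq0$, because $\omega_0<\omega(3k_0)<3\omega_0$. Otherwise two frequencies lie near each carrier, say $k_1,k_3\approx k_0$ and $k_2,k_4\approx-k_0$. Then $\Phi$ can vanish only if, after relabelling, $j_1=j_2$ and $j_3=j_4$. In that case symmetry and oddness give $m_4=0$ on $k_1+k_2=0$.

If $j_3=-j_1$, then $\Phi/(k_1+k_2)$ is smooth and close to $2j_1c_g$. If $j_3=j_1$, then $m_4$ also vanishes on $k_2+k_3=0$, and $\Phi/((k_1+k_2)(k_2+k_3))$ is smooth and close to $-j_1\omega''(k_0)$. This proves the claim.

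Put $\cE=Y^2+\Lambda[e_3]+\Lambda[e_4]$. Lemma \ref{Lflow} and \eqref{odd} give \eqref{Eref}, and \eqref{basic} then gives $|\partial_t\cE|\lesssim B^2Z^2$. Also $|\cE-Y^2|\lesssim\e^{1/2}BY+\e B^2$. By \eqref{basic} and Young's inequality, this is at most $\frac12Y^2+C\e^3$.

If $k_0=k_*$, we omit from $e_4$ the last case above and estimate that term directly. Let $\xi_i$ be $k_i$ minus the nearest carrier. Then $(k_1+k_2)(k_2+k_3)=\xi_1\xi_3-\xi_2\xi_4$, so the omitted term is $O(B^2Y^2)$.
\end{proof}

\section{\textbf{The error estimates}}

\subsection{\textbf{Proof of Theorem \ref{T2}}}
Assume \eqref{stand} and $B\le C_1\e$ on $[0,t_*]$, where $\e^2t_*\le\min\{T_0,c\log(1/\e)\}$. The constants in what follows may depend on $C_1$. Proposition \ref{Pen} and \eqref{init} give $Z\lesssim\e^{3/2}e^{CT}$. For small $c$, Lemma \ref{Ltheta} and then \eqref{z} give
\[
\Theta\lesssim\e e^{CT},\qquad\int_0^t\|f_j\|\lesssim\e^{3/2}e^{CT}.
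\]

Let $\gamma=\min\{\sigma,3\}/3$. In this subsection only, let $a_j$ be the packet with envelope $\Pi A_j$, where $\Pi=1_{|D|\le\e^{-1/3}}$. Since $H^\sigma$ is an algebra,
\[
\e\|\partial_X^3\Pi A_j\|+\|(1-\Pi)A_j\|+\big\|\Pi(|A_j|^2A_j)-|\Pi A_j|^2\Pi A_j\big\|\lesssim\e^\gamma .
\]
Hence $\|\mathrm{Res}_j\|\lesssim\e^{5/2+\gamma}$. Both $z_j$ and $a_j$ are $O(\e)$ in $L^\infty$. Gronwall's inequality for $z_j-a_j$ and \eqref{zu} therefore give
\[
\|u_j^+-a_j\|\lesssim\e^{1/2+\gamma}e^{CT}.
\]

Interpolating with $\|(D-k_0)(u_j^+-a_j)\|\lesssim Z$, we get $B\le C_K\e+C\e^{7/6}e^{CT}$, where $C_K$ does not depend on $C_1$. Choose $C_1$ large, then $c$ small, then $\e_0$ small. All the assumed bounds improve strictly, so they hold on the whole interval. The packets with envelopes $A_j$ and $\Pi A_j$ differ by $O(\e^{1/2+\gamma})$ in $H^\sigma$. The theorem now follows from \eqref{WU}.\qed

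\subsection{\textbf{Proof of Theorem \ref{T3}}}
Let $a_j$, $g_j$ and $d$ be as in Proposition \ref{Pres}, and let $V_j=a_j+\bar a_j$. Put
\[
b=\|u-V\|_\infty+\|r\|_{W^{M,\infty}},\qquad\delta=1/100 .
\]
Then $B\lesssim d+b$. Assume that on $[0,t_*]$, with $t_*\le L\e^{-3}$,
\begin{equation}\label{boot}
Z\le\e^{3/2-\delta},\qquad\Theta\le\e^{1-\delta},\qquad\|b\|_{L^2(0,t_*)}\le\e^{1/20}.
\end{equation}
It follows that $B\lesssim\e^{1-\delta}$ and $\int_0^t(B^2+d^2)\lesssim\log(2+T)$. We shall improve each bound in \eqref{boot}.

\emph{Step 1: the energy stays bounded.} Let $Z_*=\sup_{[0,t_*]}Z$. Call a term \emph{negligible} if its integral over every $[0,t]\subset[0,t_*]$ is $O(\e^{3/2}Z_*+\e^cZ_*^2)$ for some $c>0$. The following terms are negligible:
\begin{equation}\label{negl}
(d+b)bY^2,\qquad\e d^2Y^2,\qquad\e^{1/2}d^2BZ,\qquad\e^{1/2}B^3Z,\qquad\|g_1g_{-1}\|_\infty Y^2 .
\end{equation}
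For the third and fourth we use $\int\e^{1/2}d^3\lesssim\e^{3/2}$ and $\e^{1/2}B^3\lesssim\e^{1/2}d^3+b^2Z$. For the last, \eqref{g} gives $\|g_1g_{-1}\|_\infty\lesssim d^2\jb{\e t/\jb T}^{-2}$, whose integral is $O(\e)$.

By \eqref{Eref} and \eqref{holder}, it remains to treat $\Lambda[m_4](V,V,r,r)$. Put $\tilde r=\jb D^sr$. Take the Fourier transform of the symbol in its first two variables, which are bounded. The form becomes a rapidly convergent average of expressions
\[
\int V_{j_1}(x-y_1)V_{j_2}(x-y_2)\,\tilde r_{p'}\,\beta_y(D)\tilde r_p\,dx
\]
with bounded multipliers $\beta_y$. By \eqref{g}, replacing $g_j(x-y_i)$ by $g_j(x)$ costs $O(\e d^2Y^2)$. This freezes the first two frequencies at the carriers. Products of the two different packets are negligible by \eqref{negl}. We are left with finitely many terms
\[
I_0[\beta]=\int|a_j|^2\,\tilde r_{p'}\,\beta(D)\tilde r_p\,dx,\qquad
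I_2[\beta]=\int a_j^2\,\tilde r_{p'}\,\beta(D)\tilde r_p\,dx,
\]
and the conjugates of the latter, where $\beta$ is a symbol of order zero. Their phases are $\Phi_l(k)=lj\omega_0+p\omega(k)-p'\omega(k+lk_0)$ for $l=0,2$.

We claim that, for every symbol $\gamma$ of order zero,
\begin{equation}\label{nonres}
I_l[i\Phi_l\gamma]=\partial_tI_l[\gamma]+\text{negligible terms},\qquad|I_l[\gamma]|\lesssim\e^2Y^2 .
\end{equation}
The linear flow produces $I_l[i\Phi_l\gamma]$, up to terms in which $\partial_t$ or a commutator with $\omega(D+lk_0)$ falls on $g_j$. These are $O(\e d^2Y^2)$ by \eqref{g}. By \eqref{U}, \eqref{tame} and the commutator estimate of \cite{KP},
\[
(\partial_t-\Omega)\tilde r=-v\partial_x\tilde r+O_{L^2}(\e^{1/2}B).
\]
The remainder here contributes $O(\e^{1/2}d^2BY)$. The transport term is the same for both components. After an integration by parts it therefore leaves only $[\gamma(D),v\partial_x]$ and the derivative of $|a_j|^2v$ or $a_j^2v$. These contribute $O(d^2BY^2)$, and \eqref{nonres} follows from \eqref{negl}.

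For $l=0$, the symbol $\beta$ is a multiple of $\jb k^{-2s}m_4(k_0,-k_0,k,-k)$ with $\mathbf j=(j,j,p,p')$. By symmetry and oddness it vanishes identically if $p=p'$, and it vanishes at $k=0$ if $p\ne p'$. In the second case $\Phi_0=2p\omega(k)$, so \eqref{nonres} applies.

For $l=2$ we use Lemma \ref{L4w}. The trivial zero plays no role, since $\tilde r$ has no spectrum near $-k_0$. By \eqref{nonres} we may assume that $\beta$ is supported in a small interval about a nontrivial zero. If necessary we move $\beta(D)$ to the other factor, at the cost $O(\e d^2Y^2)$, and rename the indices. It then suffices to bound
\begin{equation}\label{resterm}
d\,Y\,\|a_j\psi(D)U_p\|,
\end{equation}
where $\psi$ is as in Proposition \ref{Pnf}(a) and is supported in an interval on which $p\omega'\ne jc_g$.

Let $y$ be given by that proposition. Divide $[0,t_*]$ into $O(\e^{-1/2})$ intervals $I$ of length at most $\e^{-5/2}$. By \eqref{boot} and the Cauchy--Schwarz inequality,
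\[
\sum_I\|y_p\|_{\cX_p(I)}^2\lesssim\Big(\e^{-1/2}+\e^{2-2\delta}\e^{-5/2}\int_0^{t_*}B^2\Big)Z_*^2\lesssim\e^{-1/2-3\delta}Z_*^2 .
\]
By \eqref{g},
\[
\int\sup_{t\le t_*}|a_j(t,x-jc_gt)|^2dx\lesssim\e\log(1/\e).
\]
Lemma \ref{Lstr}(c) now gives $\|a_jy_p\|_{L^2_{t,x}}\lesssim\e^{1/5}Z_*$. The difference $y_p-\psi U_p$ contributes only $O(\e^{1-2\delta}Z_*)$ to this norm. Hence \eqref{resterm} is negligible.

Integrating \eqref{Eref}, we obtain $Z_*^2\lesssim\e^3+\e^{3/2}Z_*+\e^cZ_*^2$. Therefore
\begin{equation}\label{Zb}
Z\lesssim\e^{3/2},\qquad B\lesssim\e .
\end{equation}

\emph{Step 2: the long waves.} We have $\int_0^tB\lesssim\e^{-1}T^{1/2}\log^{1/2}(2+T)$. By \eqref{boot} and \eqref{Zb}, the last integral in Lemma \ref{Ltheta} is $O(\e^{1-2\delta})$. That lemma and then \eqref{z} give
\begin{equation}\label{Tb}
\Theta\lesssim\e\log^2(2+T),\qquad\int_0^t\|f_j\|\lesssim\e^{3/2}\jb T^{1/2+\delta}.
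\end{equation}

\emph{Step 3: the envelopes.} Let $w_j=z_j-a_j$. Then $\|w_j(0)\|\lesssim\e^{3/2}$ and $\|w_j\|_\infty\lesssim b+\e^{1-\delta}B$. Let $a_j^0$ be the packet with envelope $A_j$. Lemma \ref{Ldecay} gives $\|a_j-a_j^0\|_\infty\lesssim\e\jb Td$. Hence
\[
(\partial_t-ij\omega(D))w_j=ij\nu\big(2|a_j^0|^2w_j+(a_j^0)^2\bar w_j\big)+h_j+f_j-\mathrm{Res}_j,
\]
where
\[
\|h_j\|\lesssim\big(\e^3+(d+\|w_j\|_\infty)\|w_j\|_\infty\big)\|w_j\| .
\]
The coefficient of $\|w_j\|$ has a bounded integral on $[0,t_*]$.

Since $w_j$ has spectrum in $\operatorname{supp}\chi^+$, we may modify $\omega$ away from $k_0$ so that $\omega''$ is bounded away from zero and $\omega'''$ is bounded. In the variables $(T,X)$, the linear part is then the equation of Lemma \ref{Llin2}, with
\[
\omega_\e(\xi)=j\e^{-2}\big(\omega(k_0+\e\xi)-\omega_0-c_g\e\xi\big).
\]
Apply Duhamel's formula, and then Gronwall's inequality to $\jb T^{-\delta}\|w_j\|$. With \eqref{res} and \eqref{Tb} this gives $\|w_j\|\lesssim\e^{3/2}\jb T^{1/2+2\delta}$. Inserting this bound into the equation, we find
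\begin{equation}\label{wb}
\|w_j\|_{\cX_j([0,t])}\lesssim\e^{3/2}\jb T^{3/5}.
\end{equation}

\emph{Step 4: the bound on $b$.} By Lemma \ref{Lstr}(b) and \eqref{wb},
\[
\|w_j\|_{L^2(0,t_*)L^\infty}\lesssim\e^{-3/4}\e^{3/2-3/5}=\e^{3/20}.
\]
Since $\|z_j-u_j^+\|_\infty\lesssim\e^{1-\delta}B$, the same bound holds for $u-V$.

For $r$, use intervals $I$ of length at most $\tau=\e^{-3/7}$. By \eqref{basic}, \eqref{Nuu} and \eqref{Zb}, $\|\jb k^M\widehat{N(U)}\|_{L^1}\lesssim\e^2$. Duhamel's formula and Lemma \ref{Lstr}(a) give
\[
\|r\|_{L^2(I)W^{M,\infty}}\lesssim\tau^{1/3}\e^{3/2}+\tau^{3/2}\e^2\lesssim\tau^{1/2}\e^{3/2+1/14}.
\]
Summing the squares over $O(\e^{-3}/\tau)$ intervals, we obtain $\|b\|_{L^2(0,t_*)}\lesssim\e^{1/14}$.

For small $\e$, this bound together with \eqref{Zb} and \eqref{Tb} improves \eqref{boot} strictly. By continuity and local well-posedness we may take $t_*=L\e^{-3}$. Finally, \eqref{wb}, \eqref{zu} and \eqref{Tb} give $\|u_j^+-a_j\|\lesssim\e^{3/2}\jb T^{3/5}$. This proves Theorem \ref{T3}, and with it Theorem \ref{T1}.\qed

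\end{document}
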